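# Study of the exact equivalence between linear expansion and the ΛCDM model on the past light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperconical cosmologies expand linearly and fit the SNe Ia as well as ΛCDM does. However, the fitted distance comes from an added projection and is not the luminosity distance of the linearly expanding metric. This work determines when linear expansion reproduces the standard observables without a projection. All spacetimes with locally linear expansion and an isotropic radiation background are obtained in closed form from their light-cone data, with no spatial symmetry assumed. Exactly one of them has the distances, Alcock–Paczyński distortion and differential ages of a given Friedmann model at every redshift if $H_0t_0\le1$, and none does otherwise. For flat ΛCDM the condition is $\Omega_m\gtrsim0.263$. The solution has continuous curvature, no additional parameter and no background kinetic Sunyaev–Zel'dovich effect. Its sources are not in free fall, which is proved to be unavoidable. Finally, its redshift drift is negative wherever that of flat ΛCDM is positive.

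## I. Introduction

### A. Motivation

The age $t_0$ of the standard universe is close to the Hubble time $1/H_0$. This coincidence becomes an identity if lengths grow in proportion to time, as in the coasting cosmologies [1].

Monjo [2] derived an inhomogeneous coasting metric from a hypercone in five-dimensional Minkowski space. After projecting its radial coordinate, he obtained $\chi^2=562$ for 580 Type Ia supernovae (SNe Ia), equal to the ΛCDM value. He proposed a relationship between the two models and left open the tests based on the Cosmic Microwave Background (CMB) and the kinetic Sunyaev–Zel'dovich (kSZ) effect.

Later work matched the projected and standard Hubble parameters to second order in the redshift [3]. With a constant distortion parameter the third-order equations are incompatible, so exact agreement required that parameter to become a numerically determined function. The model has since been applied to the Hubble tension [4] and fitted to Pantheon+, cosmic chronometers and baryon acoustic oscillations (BAO) [5].

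### B. Problems of the current models

These studies use two geometries. The hyperconical metric expands linearly, whereas the projected distance belongs to a flat Friedmann–Robertson–Walker (FRW) metric that accelerates. The two are not related by a change of coordinates, which would leave every observable unchanged. Thus the fits do not show that a single spacetime can expand linearly and have the observed distances. Within the FRW class, BAO alone already favour acceleration over coasting [6].

Other inhomogeneous models are closely related to this problem. Lemaître–Tolman–Bondi (LTB) metrics can be built to reproduce given light-cone data [7, 8], but the large voids that replace dark energy conflict with kSZ measurements [9]. Clarkson and Barrett [10] showed that accelerated observers can all see an isotropic CMB in an inhomogeneous universe, and their idea is essential here. The perfect-fluid examples are Stephani universes, which have been fitted to observations with mixed results [11–13]. Position-dependent conformal rescalings of FRW metrics were studied by Visser [14]. None of these works solves the inverse problem under the constraint of linear expansion.

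This work has two goals. The first is to find all linearly expanding spacetimes with isotropic radiation. The second is to decide which of them have exactly the distances, radial expansion rate and differential ages of a given FRW model. As in [2, 5], the background is not required to follow from the Einstein equations with a prescribed matter content.

### C. ΛCDM model

We take $c=1$ and signature $(+,-,-,-)$. The reference metric is

$$ds^2=dt^2-a_{\rm FRW}(t)^2\left(d\chi^2+S(\chi)^2d\Sigma^2\right),\tag{1}$$

where $d\Sigma^2$ is the metric of the unit sphere and $S=K^{-1/2}\sin(K^{1/2}\chi)$, with $S=\chi$ for $K=0$. The Hubble parameter $H(z)$ may be any smooth positive function on $[0,\infty)$. The comoving distance, lookback time and deceleration parameter are

$$\chi=\int_0^z\frac{dz'}{H},\qquad t_L=\int_0^z\frac{dz'}{(1+z')H},\qquad q=\frac{1+z}{H}\frac{dH}{dz}-1.\tag{2}$$

If $K>0$, it is assumed that $K^{1/2}\chi<\pi$. The quotient of the age and the Hubble time is

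$$F_T:=H_0t_0=H_0\,t_L(\infty).\tag{3}$$

The main example is flat ΛCDM, with $H^2=H_0^2[\Omega_m(1+z)^3+\Omega_\Lambda]$, $\Omega_\Lambda=1-\Omega_m$ and $q_0=\tfrac32\Omega_m-1$.

### D. Measurement of distances and ages

The observables must be defined without homogeneity. Let $u$ be the unit velocity of the sources and $u^\flat:=g(u,\cdot)$. The metric of their rest spaces is $P:=u^\flat\otimes u^\flat-g$.

Observations are made at an event $o$ on one flow line. Let $C$ be the part $0<z<z_*\le\infty$ of its past light cone. As in the FRW case, we assume that $C$ has no caustics, meets each flow line at most once, and admits the redshift $z$ and the sky direction $n$ as coordinates.

*Ruler metric.* Two neighbouring sources on $C$ have a proper separation given by $P$. Its comoving version is the Riemannian metric

$$h:=(1+z)^2P|_C .\tag{4}$$

The radial expansion rate is $H_\parallel:=h_{zz}^{-1/2}$. The generator $\partial_z$ is past-directed and $g$-orthogonal to $C$, so $P(\partial_z,\cdot)=u^\flat(\partial_z)\,u^\flat$ on $C$. Defining $\alpha:=h(\partial_z,\cdot)/\sqrt{h_{zz}}$, it follows that

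$$(1+z)\,u^\flat|_C=-\alpha,\qquad (1+z)^2g|_C=\alpha^2-h.\tag{5}$$

*Angular and luminosity distances.* The area of $-g|_C$ per unit solid angle is $r_A^2$, and reciprocity gives $r_L=(1+z)^2r_A$ [15]. By Eq. 5, both distances are determined by $h$.

*Alcock–Paczyński distortion.* The apparent shape of statistically spherical structures in the coordinates $(z,n)$ measures $h$ up to a factor at each point [16]. Multiplying $h$ by $b^2$ multiplies $r_A$ by $b$. Hence the shapes and $r_L$ together are equivalent to $h$. They agree with those of the reference model if and only if

$$h=\frac{dz^2}{H(z)^2}+S^2d\Sigma^2=d\chi^2+S^2d\Sigma^2.\tag{6}$$

*Differential ages.* Let $\tau_C(z,n)$ be the proper age of a flow line when it crosses $C$. Galaxies formed at a common proper age act as chronometers that measure $\partial_z\tau_C$ [17]. They agree with the reference model if and only if

$$\partial_z\tau_C=-\frac{1}{(1+z)H(z)}.\tag{7}$$

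A spacetime satisfying Eqs. 6 and 7 is said to have the *light-cone data* of the reference model.

## II. General considerations

### A. Hypotheses of linear expansion and isotropic radiation

Two hypotheses are considered. All fields are of class $C^2$, and smooth away from the observer's worldline.

**(L) Linear expansion.** Each flow line is parametrised by its proper age $\tau\in(0,\infty)$, and its separation from each neighbouring line is proportional to $\tau$:

$$\mathcal L_uP=\frac{2}{\tau}P.\tag{8}$$

That is, there is no shear and the local Hubble rate is $1/\tau$ at every event. Vorticity and a four-acceleration $A:=\nabla_uu$ are allowed.

**(R) Isotropic radiation.** There is a freely propagating black-body field, of temperature $T$, that is isotropic for every comoving observer.

The second hypothesis has a well-known geometric form [10, 18]. Define the local scale factor $a:=T(o)/T$ and the vector $\xi:=au$. The occupation number of a photon of momentum $p$ depends only on $g(\xi,p)$. Liouville's equation therefore requires this quantity to be constant along null geodesics. Equivalently, $(\mathcal L_\xi g)(p,p)=0$ for every null $p$, that is,

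$$\mathcal L_\xi g=2\kappa g\tag{9}$$

for some function $\kappa$. The coasting FRW metrics and the hyperconical metric satisfy both hypotheses (Sect. V.A).

### B. Reference of an observer

Since $g(\xi,\xi)=a^2$, Eq. 9 gives $\xi(a)=\kappa a$. The flow of $\xi$ then preserves $a^{-2}g$, the form $\vartheta:=u^\flat/a$ and the tensor $a^{-2}P$. In particular, $\mathcal L_\xi P=2\kappa P$.

On the other hand, $P(u,\cdot)=0$ implies $\mathcal L_\xi P=a\,\mathcal L_uP=2(a/\tau)P$. Hence $\kappa=a/\tau$, and $\xi(\tau)=a=\kappa\tau$. As $a$ and $\tau$ have the same logarithmic derivative along $\xi$,

$$\kappa=\frac a\tau,\qquad \xi(\kappa)=0.\tag{10}$$

Thus $\kappa$ is constant on each flow line, but it may vary from one line to another. This freedom is absent from the hyperconical metric.

We now use observational coordinates in the sense of [19]. Each flow line through $C$ is labelled by $(z,n)$. The coordinate $w$ is defined by $\xi(w)=1$, with $w=0$ on $C$ and at $o$. Conservation of $g(\xi,p)$ gives $a=1/(1+z)$ on $C$, and integration along the flow yields

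$$a=\frac{e^{\kappa w}}{1+z},\qquad \tau=\tau_C\,e^{\kappa w},\qquad \kappa=\frac1{(1+z)\tau_C}.\tag{11}$$

The range $0<\tau<\infty$ corresponds to $w\in\mathbb R$.

### C. Conditions imposed by the data

The following conditions use only (L). Write a photon momentum as $p=E(u-e)$, where $e$ is the outward unit vector in the rest space, and let $A_e:=P(A,e)$. Since $\mathcal L_uu^\flat=A^\flat$, Eq. 8 gives

$$\mathcal L_ug=u^\flat\otimes A^\flat+A^\flat\otimes u^\flat-\frac2\tau P .$$

Along an affine parameter $\lambda$, therefore, $dE/d\lambda=\tfrac12(\mathcal L_ug)(p,p)=E^2(A_e-1/\tau)$. The outward proper length is $d\ell=-E\,d\lambda=dz/[(1+z)H_\parallel]$. This leads to the usual redshift law [15] in the form

$$H_\parallel=\frac1{\tau_C}-A_e.\tag{12}$$

Suppose that Eq. 6 holds. As $z\to0$, Eq. 12 becomes $H_0=1/\tau(o)-A_e(o)$ in every direction. Comparing opposite directions gives $A(o)=0$ and $\tau(o)=1/H_0$. If Eq. 7 also holds, then

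$$\tau_C=\frac1{H_0}-t_L(z).\tag{13}$$

Ages are positive, so it is necessary that $H_0t_L(z_*)\le1$. Moreover, Eqs. 2, 12 and 13 give

$$A_e=\frac1{\tau_C}-H,\qquad \frac{d}{dz}\left(\tau_C-\frac1H\right)=\frac{q}{(1+z)H}.\tag{14}$$

Consequently, *the sources can be in free fall on an interval of redshift only if $q=0$ on that interval.*

A weaker obstruction remains without chronometers. If Eq. 6 holds and $A_e=0$ near $o$, then $\tau_C=1/H$. Its derivative at $o$ is $d\tau/d\ell=-(1+q_0)$ in every direction. However, differentiability of $\tau$ gives $d\tau/d\ell=-1+e(\tau)$, whose average over opposite directions is $-1$. Hence *$\tau_C=1/H$ near the observer forces $q_0=0$.* This is analogous to the central obstruction known for LTB models [20].

## III. Theoretical features

### A. Line element and metric tensor

The tensors $\vartheta-dw$ and $a^{-2}P$ annihilate $\xi$ and are invariant under its flow. They are therefore fixed by their restrictions to $C$, which are $-\alpha$ and $h$ by Eqs. 4 and 5. Since $g=a^2\vartheta^2-P$,

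$$ds^2=\frac{1}{(1+z)^2}\exp\!\left[\frac{2w}{(1+z)\tau_C}\right]\left[(dw-\alpha)^2-h\right].\tag{15}$$

Conversely, take any Riemannian metric $h(z,n)$ and any positive function $\tau_C(z,n)$. In Eq. 15 the vector $\partial_w$ is conformal Killing, and $P=\tau^2\kappa^2h$, so (R) and (L) hold. The form $\alpha^2-h$ has kernel $\partial_z$, so the hypersurface $w=0$ is null and its $z$-lines are light rays. Equation 15 is thus the general solution on the region swept by the flow lines through $C$. The only remaining restriction on $(h,\tau_C)$ is regularity at the observer.

For the FRW data, Eq. 6 gives $\alpha=d\chi$. Setting $\eta:=w-\chi$ and using Eq. 13, the only candidate is

$$\boxed{\,ds^2=\frac{e^{2\kappa(\chi)(\eta+\chi)}}{[1+z(\chi)]^2}\left(d\eta^2-d\chi^2-S(\chi)^2d\Sigma^2\right)\,}\tag{16}$$

with

$$\kappa=\frac{H_0}{(1+z)\,[1-H_0t_L(z)]},\tag{17}$$

where $z(\chi)$ is the inverse of $\chi(z)$. We call it the *linear counterpart* of the reference model. Its spherical symmetry and zero vorticity are consequences of the data.

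It remains to prove regularity at $\chi=0$. Let a prime denote $d/d\chi$, and define

$$\mathcal H:=\frac{H}{1+z}=[\ln(1+z)]',\qquad v:=\kappa-\mathcal H .$$

From Eq. 2 and $\tau_C'=-1/(1+z)$,

$$\mathcal H'=q\mathcal H^2,\qquad \kappa'=\kappa v,\qquad v'=\kappa v-q\mathcal H^2,\qquad v(0)=0.\tag{18}$$

The function $\sigma:=\ln a=\kappa(\eta+\chi)-\ln(1+z)$ is smooth in $(\eta,\chi)$ up to $\chi=0$, and

$$\partial_\chi\sigma=v\,[1+\kappa(\eta+\chi)].\tag{19}$$

This derivative vanishes at $\chi=0$ for all $\eta$. Since $v'(0)=-q_0H_0^2$, Taylor's theorem gives

$$\sigma=H_0\eta-\tfrac12q_0H_0^2(1+H_0\eta)\chi^2+\chi^3\sigma_3(\eta,\chi),\tag{20}$$

with $\sigma_3$ smooth. In Cartesian normal coordinates, where $\chi=|\vec x|$, the first two terms are smooth. The last is $C^2$ with locally bounded third derivatives. Hence $g$, $u$, $T$ and $\tau=a/\partial_\eta\sigma$ are $C^2$, and the curvature is locally Lipschitz along the whole central worldline.

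### B. Redshift–distance relation

The observables can now be checked directly. The flow is $u=a^{-1}\partial_\eta$, and

$$\tau=\int_{-\infty}^{\eta}a\,d\eta=\frac a\kappa,\qquad P=\tau^2\kappa(\chi)^2\left(d\chi^2+S^2d\Sigma^2\right).\tag{21}$$

Thus the expansion is linear everywhere, including the centre. The metric is conformally static, so (R) holds with $T\propto1/a$.

The past light cone of $o=(0,\vec0)$ is $\eta=-\chi$, where $a=1/[1+z(\chi)]$. The observed redshift is therefore $z(\chi)$, and the area radius is $aS$. It follows that

$$r_L=(1+z)\,S(\chi(z)),\qquad H_\parallel=H(z),\qquad \tau_C=H_0^{-1}-t_L(z),\tag{22}$$

and Eqs. 6 and 7 hold. Together with Sects. II.C and III.A, this proves the main result.

> **Theorem.** *Consider a reference model as in Sect. I.C, and let $0<z_*\le\infty$. A spacetime that satisfies (L) and (R) and has its light-cone data for $0<z<z_*$ exists if and only if $H_0t_L(z_*)\le1$. On the region swept by the observed flow lines, it is unique and given by Eqs. 16 and 17. In particular, the equivalence extends to all redshifts if and only if $F_T\le1$.*

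A $C^\infty$ metric is obtained by giving up an arbitrarily small range of distances. Replace $\sigma$ by $H_0\eta+\zeta(\chi)(\sigma-H_0\eta)$, where $\zeta$ rises smoothly from $0$ near the centre to $1$ for $\chi\ge\epsilon$. The new exponent is still affine in $\eta$ with positive slope, so (L) and (R) hold. Equation 22 is unchanged for $\chi\ge\epsilon$.

### C. Ricci curvature

Let $\Delta$ be the Laplacian of $d\chi^2+S^2d\Sigma^2$. Because $\partial_\eta^2\sigma=0$, the conformal transformation formulae for the Ricci and Einstein tensors reduce to

$$a^2R(u,u)=\Delta\sigma+2(\partial_\chi\sigma)^2,\tag{23}$$

$$a^2G(u,u)=3\kappa^2+3K-2\Delta\sigma-(\partial_\chi\sigma)^2.\tag{24}$$

On $C$, Eqs. 18 and 19 give $\partial_\chi\sigma=v$ and $\partial_\chi^2\sigma=2\kappa v-q\mathcal H^2$. Therefore

$$R(u,u)|_C=-qH^2+2(1+z)^2\,v\left(\kappa+v+\frac{S'}{S}\right).\tag{25}$$

At the observer this equals $-3q_0H_0^2$, the opposite of the FRW value.

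Suppose that $q<0$ on $[0,z_1)$. Equation 18 then gives $v>0$ on $(0,z_1)$. If also $S'>0$, which is automatic for $K\le0$, Eq. 25 is positive there. The active gravitational mass density $R(u,u)/4\pi\mathrm G$ is thus positive over the whole range in which the reference model accelerates. In the coasting and hyperconical metrics it vanishes, which is the "zero active mass" problem discussed in [5].

On the central worldline, Eqs. 20 and 24 give

$$G(u,u)=3e^{-2H_0\eta}\left[H_0^2+K+2q_0H_0^2(1+H_0\eta)\right].\tag{26}$$

## IV. Observational compatibility

### A. Expansion of the universe

No new fit is needed. By Eq. 22, the distance moduli, the chronometer rates and the Alcock–Paczyński parameter $SH$ are the same functions of the same parameters in both models. Their $\chi^2$ values therefore coincide for any sample and covariance matrix within the range of the Theorem. The equality of two fitted minima found in [2] is replaced by an identity between the likelihoods.

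The separate BAO distances also coincide under the usual standard-ruler assumption. A comoving length multiplied by $T$ is conserved. Hence a ruler imprinted with a fixed size at a fixed temperature has a constant $h$-length $r_d$, and Eq. 6 gives the standard ratios $S/r_d$ and $1/(Hr_d)$.

It follows that the counterpart passes every FRW consistency test built from $r_A$, $r_L$, $H_\parallel$ and lookback times, such as those of [21–23]. The acceleration statistics of [6] also take the values of the reference model, although every local length grows linearly. The FRW assumption stated in [6] therefore cannot be replaced by these tests together with isotropy of the CMB.

### B. Age of the universe

For flat ΛCDM,

$$F_T=\frac{2\,\mathrm{artanh}\sqrt{\Omega_\Lambda}}{3\sqrt{\Omega_\Lambda}}=\frac23\sum_{j\ge0}\frac{\Omega_\Lambda^{\,j}}{2j+1}.\tag{27}$$

This increases with $\Omega_\Lambda$ and equals one at $\Omega_\Lambda\simeq0.737$. The counterpart thus covers all redshifts exactly when $\Omega_m\gtrsim0.263$. The DESI DR2 value $\Omega_m=0.2975$ [24] satisfies the condition, with $F_T\simeq0.966$.

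By Eq. 13, every source is older than in the reference model by the same amount, $(1-F_T)/H_0$. This is about $0.5$ Gyr for the above value. The coincidence $F_T=1$ emphasised in [2] is both the limit of existence and the only case in which absolute ages also agree.

### C. CMB temperature and kSZ effect

On the light cone $T=T(o)(1+z)$, as in the standard model. Every comoving cluster sees an exactly isotropic black body, and Thomson scattering by comoving electrons leaves that field unchanged. The background therefore produces neither a kSZ signal nor the associated spectral distortion. The argument that excludes large LTB voids [9] does not apply, even though the inhomogeneity extends over the Hubble scale.

### D. Redshift drift

The drift probes the geometry outside a single light cone [25]. The flow of $\xi$ maps light rays to light rays, so a signal emitted at a given $w$ is received at the same $w$. By Eq. 11, a source now seen at redshift $z$ is then seen with the factor $(1+z)\exp[(1/\tau(o)-\kappa)w]$. Since $d\tau=dw$ at $o$, every spacetime satisfying (L) and (R) has

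$$\dot z=\frac{1+z}{\tau(o)}-\frac1{\tau_C}.\tag{28}$$

For the linear counterpart,

$$\dot z=H_0\left[1+z-\frac1{1-H_0t_L(z)}\right]=\tfrac12q_0H_0z^2+O(z^3).\tag{29}$$

The reference value is $\dot z_{\rm FRW}=H_0(1+z)-H=-q_0H_0z+O(z^2)$. By Eq. 14, the difference $\dot z_{\rm FRW}-\dot z$ is exactly the acceleration $A_e$ of the source.

Suppose that $\dot z_{\rm FRW}>0$ on $(0,z)$. Then

$$H_0t_L>\int_0^z\frac{dz'}{(1+z')^2}=\frac z{1+z},$$

and Eq. 29 gives $\dot z<0$. For flat ΛCDM with $\Omega_m=0.3$, the signs are opposite throughout $0<z\lesssim2.09$. At $z=1$, the formulae give $\dot z\simeq-0.23H_0$ and $\dot z_{\rm FRW}\simeq+0.24H_0$.

The Theorem cannot be extended to include the drift, even if the chronometers are discarded. Matching Eq. 6 and the FRW drift requires $\tau_C=1/H$, which forces $q_0=0$ (Sect. II.C).

## V. Interpretation of the model

### A. Relationship with the hypercones

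From $u^\flat=a\vartheta$ we have $\mathcal L_\xi u^\flat=\kappa u^\flat$, while $\xi=au$ gives $\mathcal L_\xi u^\flat=aA^\flat+da$. The acceleration of the general solution is therefore

$$A^\flat=d\ln(1+z)-\kappa\alpha-w\,d\kappa.\tag{30}$$

It vanishes everywhere if and only if $\kappa$ is constant and $\alpha=d\ln(1+z)/\kappa$. In that case $u^\flat=d\tau$, the metric is the cone $d\tau^2-\kappa^2\tau^2h$, and $H_\parallel=\kappa(1+z)$.

Every freely falling solution thus predicts a constant $(1+z)/(H_\parallel r_d)$, whatever its inhomogeneity. DESI DR2 finds $1/(H_\parallel r_d)=17.641\pm0.193$ at $z=0.934$ and $8.632\pm0.101$ at $z=2.330$ [6, 24]. Multiplying by $1+z$ gives $34.12\pm0.37$ and $28.74\pm0.34$. For a standard ruler and independent bins, these differ by more than ten standard deviations.

The metric of [2] is one of these cones. For curvature $k=\nu^{-2}>0$ it is induced, up to a translation, by

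$$X=t\,\big(1,\ \nu\sin\gamma\ \vec n,\ \nu(\cos\gamma-1)\big)\in\mathbb R^{1,4}.\tag{31}$$

More generally, any cone of revolution with timelike generators can be written as

$$X=\tau\left(\sqrt{1+\rho^2}\cosh\varphi,\ \rho\,\vec n,\ \sqrt{1+\rho^2}\sinh\varphi\right)$$

for some profile curve $(\rho,\varphi)$. Its metric is $d\tau^2-\tau^2(d\psi^2+\rho^2d\Sigma^2)$, where

$$d\psi^2=\frac{d\rho^2}{1+\rho^2}+(1+\rho^2)\,d\varphi^2 .$$

Measuring $\psi$ from the axis, this implies $\rho\le\sinh\psi$. For the observer on the axis, $1+z=e^\psi$ and $H_0r_L=(1+z)\rho$, so

$$H_0r_L\le z+\tfrac12z^2.\tag{32}$$

The reference model has $H_0r_L=z+\tfrac12(1-q_0)z^2+O(z^3)$, which violates this bound if $q_0<0$. No choice of profile can therefore replace the projection of [2–5].

The linear counterpart does lie on a hypercone in one more dimension. For $K=0$ and units $H_0=1$, Dirac's conformal construction [26] gives

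$$X=a\left(\eta,\ \vec x,\ \frac{1+\eta^2-|\vec x|^2}{2},\ \frac{1-\eta^2+|\vec x|^2}{2}\right)\in\mathbb R^{2,4},\tag{33}$$

with the first and last coordinates timelike. Then $X^2=0$ and $dX^2=a^2(d\eta^2-d\vec x^{\,2})$, which is Eq. 16.

Five flat dimensions are not enough when $q_0\neq0$. At the centre, isotropy gives every plane orthogonal to $u$ the sectional curvature $G(u,u)/3$, with the sign chosen to be positive for spheres. For a hypersurface, let $b_i$ be the eigenvalues of the second fundamental form restricted to the rest space. The Gauss equation gives $b_ib_j=\pm G(u,u)/3$ for $i\ne j$, with the upper sign in $\mathbb R^{1,4}$ and the lower in $\mathbb R^{2,3}$. The product of the three left-hand sides is a square, so $\pm G(u,u)\ge0$. However, Eq. 26 takes both signs along the central worldline.

### B. Dynamics and limitations

Clocks and rods are assumed to measure the metric of Eq. 16. The counterpart is therefore physically different from ΛCDM, as its drift shows. The result is nevertheless kinematic, and it has four limitations.

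1. The function $H(z)$ is an input. The value of $\Omega_\Lambda$ is not predicted, and the fit equals that of the reference model without improving on it.
2. The sources need the non-gravitational acceleration of Eq. 14, about $0.47\,cH_0$ at $z=1$ for $\Omega_m=0.3$. No mechanism for it is given. If the Einstein equations are imposed, Eq. 26 also gives a negative total density at $o$ for flat ΛCDM with $\Omega_m<1/3$.
3. The equivalence holds for the central observer at one epoch, so the model is not Copernican.
4. The CMB anisotropies, nucleosynthesis and the growth of structure are not derived. Since $T\tau\propto1/\kappa$ depends on position, a universal $r_d$ is an assumption. The Theorem does not use it.

The acceleration cannot be removed by another construction, because Sect. II.C derives it from linear expansion and the data alone.

## VI. Conclusions

Spacetimes with linear expansion and isotropic radiation are determined by the ruler metric and the ages on one past light cone (Eq. 15). For FRW data there is at most one such spacetime, and it covers all redshifts if and only if $H_0t_0\le1$. Flat ΛCDM with the measured matter density satisfies this condition.

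The relationship proposed in [2] and developed through projections in [3–5] thus has an exact form within a single linearly expanding metric. This metric reproduces the standard luminosity distance, radial expansion rate, differential ages and CMB temperature. It has continuous curvature and no background kSZ signal.

The agreement requires a definite acceleration of the sources, so the original hyperconical metric cannot achieve it. The same acceleration reverses the sign of the redshift drift at $z\lesssim2$. A positive drift measured in that range would exclude the only linearly expanding universe with isotropic radiation that has the light-cone data of ΛCDM.
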